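\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Par}{\mathsf{Par}(\mathbb{C})}
\newcommand{\Stab}{\mathsf{Stab}(\mathbb{C})}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bang}{\mathord{!}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[The stable category of a pretorsion theory]{The stable category of a pretorsion theory:\\ a short proof of its universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
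We give a short proof of the theorem of Borceux, Campanini and Gran that the stable category of a pretorsion theory in a lextensive category carries a torsion theory and is universal. The proof also shows that every $\Z$-cokernel becomes a cokernel. The original paper first assumes that trivial objects are closed under binary sums, and later asserts that this is automatic. We show that it is not automatic, and that it is necessary for the stable category to exist.
\end{abstract}

\maketitle

\section*{Introduction}

In a pretorsion theory $(\T,\F)$ \cite{FF,FFG}, the part that the zero object plays in a torsion theory is given to the class $\Z=\T\cap\F$ of \emph{trivial objects}. The first example was the pair formed by the equivalence relations and the partial orders among preordered sets. For this example Facchini and Finocchiaro \cite{FF} built a pointed quotient, the \emph{stable category}, in which the trivial objects vanish. Borceux, Campanini and Gran extended the construction to internal preorders in a pretopos \cite{BCG1,BCG2}, and then to pretorsion theories in a lextensive category $\CC$ \cite{BCG3}. Their main result \cite[Theorems~5.3 and~5.4]{BCG3} concerns the case where $\T$ is closed under complemented subobjects. It says that the canonical functor $\Sigma\colon\CC\to\Stab$ preserves exactness, turns $(\T,\F)$ into a torsion theory, and is universal among the torsion theory functors that preserve finite sums. Borceux and Clementino \cite{BC} later replaced complemented subobjects by coherent systems of subobjects, relying on \cite{BCG3} to verify their axioms in the lextensive case. An additive counterpart is due to Campanini and Fedele \cite{CF}.

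The purpose of this note is to prove that result briefly, using only the elementary properties of extensive categories. In \cite{BCG3} the morphisms of $\Stab$ are classes of spans, and the proofs compare spans by means of congruence diagrams. We write a partial morphism as an ordinary morphism $X\to Y+1$, which is a standard device (see \cite{CL,CJWW}). The point is that the congruence of \cite{BCG3} then becomes the original relation of \cite{FF}, taken in $\CC$ itself: two morphisms are identified when, summand by summand, they are equal or both trivial. The congruence property, the preservation of sums and the universal property now take a few lines each.

The largest saving concerns cokernels. In \cite{BCG3} one assumes that the restrictions of a morphism to summands have $\Z$-cokernels, and then compares all of these. Here we apply the universal property of the single given $\Z$-cokernel to morphisms into $W+1$ and $W+1+Z$, with $Z$ trivial. As a result $\Sigma$ sends every $\Z$-cokernel to a cokernel, whether or not other $\Z$-cokernels exist. Moreover, the terminal object is the only limit needed beyond extensivity.

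One hypothesis requires a correction. From Section~3 of \cite{BCG3} onwards, $\Z$ is assumed to be closed under binary sums. Proposition~5.1 of that paper asserts that this follows when $\T$ is closed under complemented subobjects, and the two main theorems do not repeat the assumption. That proposition is false, and so is Theorem~5.3 if it is read without the standing assumption (see Section~\ref{sec:examples}). We prove that $\Stab$ is well-defined \emph{if and only if} $\Z$ is closed under binary sums, and that all the other assertions hold in that case. The theorems are thus obtained whenever the category they speak of exists. Our references and this correction concern the arXiv version of \cite{BCG3}; we have not compared it with the journal version.

\section{Preliminary notions}

Throughout, $\CC$ is an extensive category with a terminal object $1$, for instance a lextensive category. Extensivity \cite{CLW} means that finite sums and pullbacks along coprojections exist, and that two commutative squares over the coprojections of a sum are pullbacks exactly when their top row is a sum. So every $f\colon X\to Y_1+Y_2$ is of the form $f_1+f_2$ for a unique decomposition $X=X_1+X_2$, namely $X_i=f^{-1}(Y_i)$.

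We use the following standard consequences freely. Coprojections are monomorphisms, complements are unique, and the initial object $0$ is strict. A finite decomposition of an object as a sum can be pulled back along any morphism, and two finite decompositions have a common refinement.

A \emph{summand} is a complemented subobject. We write $A^c$ for the complement of a summand $A$, and $f|_A$ for the restriction of $f$ to $A$. The coprojections of a binary sum are $\iota_1,\iota_2$, and $[f,g]$ is the morphism out of a sum with components $f$ and $g$. For all objects $X$ and $Y$ we put
\[
\bang\colon X\to 1,\qquad o=\iota_2\,\bang\colon X\to Y+1 .
\]

\section{Basic facts on pretorsion theories}

Let $\T$ and $\F$ be replete full subcategories of $\CC$, and let $\Z=\T\cap\F$. A morphism is \emph{trivial} if it factors through an object of $\Z$. A composite with a trivial factor is trivial. A \emph{$\Z$-kernel} of $f$ is a morphism $k$ such that $fk$ is trivial and every $g$ with $fg$ trivial factors uniquely through $k$. The notion of \emph{$\Z$-cokernel} is dual. By uniqueness, $\Z$-kernels are monomorphisms and $\Z$-cokernels are epimorphisms. A pair $(k,q)$ is a \emph{short $\Z$-exact sequence} if $k$ is a $\Z$-kernel of $q$ and $q$ is a $\Z$-cokernel of $k$.

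The pair $(\T,\F)$ is a \emph{pretorsion theory} if all morphisms from objects of $\T$ to objects of $\F$ are trivial, and each object $X$ has a \emph{canonical} short $\Z$-exact sequence
\[
\xymatrix{T(X)\ar[r]^-{\varepsilon_X}&X\ar[r]^-{\eta_X}&F(X)},\qquad T(X)\in\T,\quad F(X)\in\F .
\]
We fix such a pair. The facts in the next two lemmas are known (see \cite{FFG} and \cite[Section~2]{BCG3}), and we prove them for completeness.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $k$ is a $\Z$-kernel and $kg$ is trivial, then $g$ is trivial.
\item $X\in\T$ if and only if $\eta_X$ is trivial, and $X\in\F$ if and only if $\varepsilon_X$ is trivial.
\item $\F$ is closed under summands.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k$ be a $\Z$-kernel of $f$, and write $kg=as$ with the domain of $a$ in $\Z$. As $fa$ is trivial, $a=ka'$ for some $a'$. Hence $g=a's$.

(2) If $X\in\T$, then $\eta_X$ is trivial by definition. If $\eta_X$ is trivial, then $\id_X$ factors through the monomorphism $\varepsilon_X$, so $X\cong T(X)$. The second assertion is dual.

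(3) Let $A+B\in\F$. Then $\iota_1\varepsilon_A$ is trivial, so $\iota_1=m\eta_A$ for some $m$. The coprojection $\iota_1$ is the equalizer of the morphisms $\bang+\bang$ and $\iota_1\bang$ from $A+B$ to $1+1$. Since $\eta_A$ is an epimorphism, $m$ equalizes them too, so $m=\iota_1r$. Then $r\eta_A=\id_A$, and the epimorphism $\eta_A$ is invertible.
\end{proof}

The class $\Z$ is not empty, because $\eta_X\varepsilon_X$ is trivial. So $0\in\Z$ as soon as $\Z$ is closed under summands.

\begin{lem}\label{lem:trivial}
Suppose that $\Z$ is closed under binary sums and under summands.
\begin{enumerate}
\item If $f$ and $g$ are trivial, so is $[f,g]$.
\item If $\iota$ is a coprojection and $\iota f$ is trivial, so is $f$.
\item If some morphism with domain $X$ is trivial, so is $o\colon X\to Y+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $f$ and $g$ factor through $Z$ and $Z'$, then $[f,g]$ factors through $Z+Z'$.

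(2) If $\iota f=as$ with $a\colon Z\to Y+Y'$ and $Z\in\Z$, where $\iota$ is the coprojection of $Y$, then $f$ factors through the summand $a^{-1}(Y)$ of $Z$.

(3) There is a morphism from $X$ to a trivial object, and $\bang\colon X\to1$ factors through it.
\end{proof}

\section{Partial morphisms and the stable category}\label{sec:stable}

A \emph{partial morphism} $(\alpha,f)\colon X\to Y$ consists of a summand $\alpha\colon A\to X$ and a morphism $f\colon A\to Y$. Composition by pullback makes these into a category $\Par$. By extensivity, the assignment
\[
(\alpha,f)\ \longmapsto\ \bigl(f+\bang\colon A+A^c\to Y+1\bigr)
\]
is a bijection from $\Par(X,Y)$ to $\CC(X,Y+1)$, and we identify the two sets. The composite of $u=f+\bang\colon X\to Y+1$ and $v=g+\bang\colon B+B^c=Y\to W+1$ is
\begin{equation}\label{eq:kleisli}
v\bullet u=[v,\iota_2]\,u ,
\end{equation}
since the right-hand side is $\iota_1gf$ on $f^{-1}(B)$ and $o$ on its complement. A morphism $f$ of $\CC$ gives the partial morphism $(\id,f)=\iota_1f$, and $v\bullet(\iota_1f)=vf$. As $0+1=1$, the object $0$ is a zero object of $\Par$. The zero morphisms are the morphisms $o$, which are defined on the summand $0$.

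\begin{defn}[{\cite[Definition~3.2]{BCG3}}]\label{def:sim}
Let $(\alpha_1,f_1)$ and $(\alpha_2,f_2)$ be partial morphisms $X\to Y$, defined on $A_1$ and $A_2$. We write $(\alpha_1,f_1)\sim(\alpha_2,f_2)$ if there are a summand $C$ of $X$ and decompositions $A_i=C+C_i$ such that $f_1|_C=f_2|_C$ and each $f_i|_{C_i}$ is trivial.

If $\sim$ is a congruence, the quotient of $\Par$ by $\sim$ is the \emph{stable category} $\Stab$. The class of $u=(\alpha,f)$ is written $\cl{u}$ or $\cl{\alpha,f}$. The functor $\Sigma\colon\CC\to\Stab$ is the identity on objects and sends $f$ to $\cl{\id,f}$.
\end{defn}

When one of the two partial morphisms is $o$, strictness forces $C=0$. So, provided that $0\in\Z$,
\begin{equation}\label{eq:zero}
(\alpha,f)\sim o\quad\Longleftrightarrow\quad f\text{ is trivial}.
\end{equation}

\noindent\textbf{Convention.} Until the end of Section~\ref{sec:preservation}, $\Z$ is closed under binary sums and under summands.

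\begin{defn}
For morphisms $f,g\colon X\to Y$ of $\CC$, we write $f\approx g$ if $X$ has a finite decomposition on each of whose summands $f$ and $g$ are either equal or both trivial.
\end{defn}

By Lemma~\ref{lem:trivial}(1) we may group the summands so that $X=E+D$, with $f$ and $g$ equal on $E$ and both trivial on $D$. For preordered sets this is the relation of \cite{FF}.

\begin{lem}\label{lem:approx}
The relation $\approx$ is a congruence on $\CC$. If $f\approx f'$ and $g\approx g'$, then $[f,g]\approx[f',g']$.
\end{lem}

\begin{proof}
Being ``equal or both trivial'' is an equivalence relation, and it is preserved by composition on either side. So $\approx$ is reflexive, symmetric and preserved by postcomposition. For transitivity, take a common refinement of the two decompositions. For precomposition, pull the decomposition back. For the last assertion, put the two decompositions side by side.
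\end{proof}

\begin{prop}\label{prop:congruence}
For $u_1,u_2\colon X\to Y+1$, we have $u_1\sim u_2$ if and only if $u_1\approx u_2$. Consequently $\sim$ is a congruence on $\Par$, and
\[
\Stab(X,Y)=\CC(X,Y+1)/{\approx}.
\]
\end{prop}

\begin{proof}
Let $u_i=(\alpha_i,f_i)$ be defined on $A_i$. Suppose that $u_1\sim u_2$, with $C$ and $C_i$ as in Definition~\ref{def:sim}, and let $w\colon C+C^c\to Y+1$ be $f_1|_C+\bang=f_2|_C+\bang$. Then $u_i$ and $w$ are equal on $C$ and on $A_i^c$. On $C_i$ they are both trivial, by Lemma~\ref{lem:trivial}(3). Hence $u_1\approx w\approx u_2$.

Conversely, let $X=E+D$, with $u_1$ and $u_2$ equal on $E$ and trivial on $D$. The inverse image of $Y$ under $u_1|_E=u_2|_E$ is $C=E\cap A_1=E\cap A_2$, and $f_1|_C=f_2|_C$. Moreover $A_i=C+(D\cap A_i)$, and $f_i$ is trivial on $D\cap A_i$ by Lemma~\ref{lem:trivial}(2). Hence $u_1\sim u_2$.

By Lemma~\ref{lem:approx}, the composition \eqref{eq:kleisli} respects $\approx$ in both variables.
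\end{proof}

In other words, $\Stab$ is the Kleisli category of the monad $-+1$ on $\CC/{\approx}$. It is pointed, being a quotient of $\Par$, and $\cl{u}\,\Sigma(f)=\cl{uf}$.

\section{What $\Sigma$ preserves}\label{sec:preservation}

\begin{prop}\label{prop:sums}
The functor $\Sigma$ preserves finite sums.
\end{prop}

\begin{proof}
The object $0$ is initial in $\Stab$. By Lemma~\ref{lem:approx}, the bijection
\[
\CC(X+Y,W+1)\cong\CC(X,W+1)\times\CC(Y,W+1)
\]
and its inverse both respect $\approx$.
\end{proof}

The argument for kernels is that of \cite[Proposition~4.2]{BCG3}.

\begin{prop}\label{prop:kernels}
If $k$ is a $\Z$-kernel of $f$, then $\Sigma(k)$ is a kernel of $\Sigma(f)$.
\end{prop}

\begin{proof}
By \eqref{eq:zero}, $\Sigma(f)\Sigma(k)=0$. If $\Sigma(f)\cl{\alpha,g}=\cl{\alpha,fg}$ is zero, then $fg$ is trivial. So $g=kg'$, and $\cl{\alpha,g}=\Sigma(k)\cl{\alpha,g'}$. Finally $\Sigma(k)$ is a monomorphism. Indeed, $k$ is a monomorphism and reflects triviality by Lemma~\ref{lem:basic}(1), so a summand $C$ that witnesses $(\alpha_1,kg_1)\sim(\alpha_2,kg_2)$ also witnesses $(\alpha_1,g_1)\sim(\alpha_2,g_2)$.
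\end{proof}

\begin{prop}\label{prop:cokernels}
If $q\colon Y\to Q$ is a $\Z$-cokernel of $g\colon X\to Y$, then $\Sigma(q)$ is a cokernel of $\Sigma(g)$.
\end{prop}

\begin{proof}
By \eqref{eq:zero}, $\Sigma(q)\Sigma(g)=0$. Fix an object $W$ and put $V=W+1$.

Let $u\colon Y\to V$ satisfy $ug\approx o$. Since $qg$ is trivial, $o\colon X\to V$ is trivial by Lemma~\ref{lem:trivial}(3). So $ug$ is trivial on every summand of some finite decomposition of $X$, and is therefore trivial. Hence $u=u'q$ for some $u'$, and $\cl{u}=\cl{u'}\,\Sigma(q)$.

It remains to see that $\Sigma(q)$ is an epimorphism. Let $u_1,u_2\colon Q\to V$ satisfy $u_1q\approx u_2q$. This means that $Y=E+D$ and
\[
u_iq=[e,a_is_i]\qquad(i=1,2),
\]
for some $e\colon E\to V$, $s_i\colon D\to Z_i$ and $a_i\colon Z_i\to V$ with $Z_i\in\Z$. Consider
\[
e+s_i\colon Y\to V+Z_i .
\]
The composite $(e+s_i)g$ agrees with the trivial morphism $\iota_1u_iqg$ on $g^{-1}(E)$, and it factors through $Z_i$ on $g^{-1}(D)$. So it is trivial, and $e+s_i=t_iq$ for some $t_i\colon Q\to V+Z_i$. Then
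\[
[\id,a_i]\,t_iq=u_iq\qquad\text{and}\qquad[\id,o]\,t_1q=[e,o]=[\id,o]\,t_2q ,
\]
and the epimorphism $q$ can be cancelled from these equations. The morphisms $a_i$ and $o$ from $Z_i$ to $V$ are both trivial, so $a_i\approx o$. Lemma~\ref{lem:approx} now gives
\[
u_1=[\id,a_1]\,t_1\approx[\id,o]\,t_1=[\id,o]\,t_2\approx[\id,a_2]\,t_2=u_2 .\qedhere
\]
\end{proof}

\section{The torsion theory and the universal property}

A \emph{torsion theory} in a pointed category is a pretorsion theory whose trivial objects are the zero objects. The following notion comes from \cite{BCG2}.

\begin{defn}
A functor from a category with a pretorsion theory $(\T,\F)$ to a pointed category with a torsion theory $(\T',\F')$ is a \emph{torsion theory functor} if it maps $\T$ into $\T'$, maps $\F$ into $\F'$, and sends each canonical sequence to a short exact sequence.
\end{defn}

\begin{thm}\label{thm:torsion}
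Let $(\T,\F)$ be a pretorsion theory in an extensive category $\CC$ with a terminal object, and let $\T$ be closed under complemented subobjects.
\begin{enumerate}
\item The stable category $\Stab$ is well-defined, that is, $\sim$ is a congruence, if and only if $\Z$ is closed under binary sums.
\end{enumerate}
When these equivalent conditions hold:
\begin{enumerate}
\setcounter{enumi}{1}
\item $\Sigma$ preserves finite sums, and sends $\Z$-kernels to kernels, $\Z$-cokernels to cokernels, and short $\Z$-exact sequences to short exact sequences;
\item $(\T,\F)$ is a torsion theory in $\Stab$, and $\Sigma$ is a torsion theory functor.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:basic}(3), $\Z$ is closed under summands. If it is also closed under binary sums, then Proposition~\ref{prop:congruence} shows that $\sim$ is a congruence, and Section~\ref{sec:preservation} gives (2).

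Conversely, let $\sim$ be a congruence, and let $X=Z_1+Z_2$ with $Z_1,Z_2\in\Z$. Taking $C=Z_1$ and then $C=0$ in Definition~\ref{def:sim}, we get
\begin{equation}\label{eq:chain}
(\id_X,\id_X)\sim(\iota_1,\iota_1)\sim o .
\end{equation}
By transitivity and \eqref{eq:zero}, $\id_X$ is trivial. So are $\eta_X$ and $\varepsilon_X$, and $X\in\Z$ by Lemma~\ref{lem:basic}(2). This proves (1).

For (3), let $\cl{\alpha,f}$ go from an object of $\T$ to an object of $\F$. The domain of $f$ lies in $\T$, so $f$ is trivial and $\cl{\alpha,f}=0$. By (2), the canonical sequences become short exact sequences. Finally, $\T$ and $\F$ are replete in $\Stab$. Indeed, if $X$ is isomorphic there to an object of $\T$, then $\Sigma(\eta_X)=0$ by what we have just shown, and $X\in\T$ by \eqref{eq:zero} and Lemma~\ref{lem:basic}(2). The same argument with $\varepsilon_X$ applies to $\F$.
\end{proof}

\begin{thm}\label{thm:universal}
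In the situation of Theorem~\ref{thm:torsion}, suppose that $\Stab$ is well-defined. Let $\mathbb X$ be a pointed category with a torsion theory, and let $G\colon\CC\to\mathbb X$ be a torsion theory functor that preserves finite sums. Then there is exactly one functor $H$ with $H\Sigma=G$:
\[
\xymatrix{
\CC\ar[r]^-{\Sigma}\ar[dr]_-{G}&\Stab\ar@{.>}[d]^{H}\\
&\mathbb X
}
\]
This functor preserves finite sums and is a torsion theory functor.
\end{thm}

\begin{proof}
For $Z\in\Z$, the object $G(Z)$ is both torsion and torsion-free, hence zero. So $G$ sends trivial morphisms to zero. If $u\approx v$, then $G(u)$ and $G(v)$ agree on every summand of a finite decomposition, and so they are equal.

Let $p_Y=[\id,0]\colon G(Y+1)=G(Y)+G(1)\to G(Y)$. Put $H(Y)=G(Y)$ and
\[
H\cl{u}=p_Y\,G(u)\qquad\text{for }u\colon X\to Y+1 .
\]
This is well-defined by Proposition~\ref{prop:congruence}. We have $H\Sigma(f)=p_YG(\iota_1)G(f)=G(f)$, and in particular $H$ preserves identities. For $v\colon Y\to W+1$, the morphisms $p_WG([v,\iota_2])$ and $p_WG(v)p_Y$ are both equal to $[p_WG(v),0]$. Composing with $G(u)$ gives $H\cl{v\bullet u}=H\cl{v}\,H\cl{u}$. So $H$ is a functor.

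Now let $H'$ be any functor with $H'\Sigma=G$. It agrees with $G$ on objects, and it preserves zero morphisms because $H'(0)=G(0)$ is a zero object. A morphism $\cl{\alpha,f}\colon A+A^c\to Y$ restricts to $\Sigma(f)$ on $A$ and to zero on $A^c$. Hence $H'\cl{\alpha,f}=[G(f),0]$, which proves uniqueness.

Since $\Sigma$ is the identity on objects, Theorem~\ref{thm:torsion} shows that every finite sum and every canonical sequence in $\Stab$ is isomorphic to the image under $\Sigma$ of one in $\CC$. So $H$ inherits the last two properties from $G$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection*{Preorders, spaces, endomappings and categories}
In the examples of \cite[Section~6]{BCG3} the trivial objects are the discrete internal preorders, the discrete spaces, the finite sets with their identity map, the small categories having only endomorphisms, and those having only automorphisms. Each of these classes is closed under binary sums, so the correction affects none of those applications. For internal preorders, Theorem~\ref{thm:torsion}(2) holds over every pretopos. In \cite{BCG1} the preservation of short $\Z$-exact sequences was obtained for a class of pretoposes containing the $\sigma$-pretoposes and the elementary toposes.

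\subsection*{Categories with $\Z$-kernels}
Closure under sums is automatic when all $\Z$-kernels exist, as observed in \cite[Lemma~2.7]{BCG3}. Indeed, if $Z_1,Z_2\in\Z$, both coprojections factor through the $\Z$-kernel of the identity of $Z_1+Z_2$. This $\Z$-kernel is then invertible, so the identity is trivial and $Z_1+Z_2\in\Z$. Sections~\ref{sec:stable} and~\ref{sec:preservation} therefore also give \cite[Theorem~4.6]{BCG3}, without its hypothesis that all $\Z$-cokernels exist.

\subsection*{A pretorsion theory with no stable category}
In the category of sets, let $\T$ consist of all sets and $\F=\Z$ of the sets with at most one element; this pair appears in \cite[Example~2.3]{BCG3}. The trivial maps are the constant ones. The canonical sequence of $X$ is the identity of $X$ followed by the projection onto the image of $X\to1$. The class $\T$ is closed under all subobjects, but $1\in\Z$ and $1+1\notin\Z$. This contradicts \cite[Proposition~5.1]{BCG3}, and by \eqref{eq:chain} the relation $\sim$ is not transitive. The proof of that proposition applies \cite[Lemma~4.3]{BCG3}, which itself needs a sum of trivial morphisms to be trivial.

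\subsection*{Directed graphs}
One cannot dispense with closure under sums by passing to the congruence generated by $\sim$. Let $\CC$ be the topos of directed multigraphs. Let $\T$ consist of the graphs with no edges, and $\F$ of those with at most one vertex. A morphism is trivial exactly when it is constant and its domain has no edges. It follows that $(\T,\F)$ is a pretorsion theory, where $T(X)$ is the set of vertices of $X$ and $F(X)$ is obtained by identifying them all. Again $\T$ is closed under all subobjects.

Let $\mathbb Q$ be the quotient of $\Par$ by the congruence generated by $\sim$. Let $P$ be a single edge with two distinct endpoints, so that $L=F(P)$ is a loop. By \eqref{eq:chain}, $T(P)$ is a zero object of $\mathbb Q$. If the canonical sequence of $P$ were exact in $\mathbb Q$, then $P\to L$ would be invertible there. The only partial morphism $L\to P$ is zero, so $\id_L$ would be zero in $\mathbb Q$. But taking edges defines a functor from $\Par$ to the category of sets and partial maps. This functor identifies $\sim$-related morphisms, so it factors through $\mathbb Q$, and it distinguishes $\id_L$ from zero. Hence $\CC\to\mathbb Q$ is not a torsion theory functor.

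\end{document}
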